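\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\CCC{{\mathbb C}}
\newcommand\RRR{{\mathbb R}}
\newcommand\ZZZ{{\mathbb Z}}
\newcommand\FF{\mathcal{F}}
\newcommand\Fnum{\FF^{\mathrm{num}}}
\newcommand\Ffix{\FF^{\mathrm{fix}}}
\newcommand\YY{\mathcal{Y}}
\newcommand\TT{\mathcal{T}}
\newcommand\RR{\mathcal{R}}
\newcommand\HH{\mathcal{H}}
\newcommand\Conf{\mathrm{Conf}}
\newcommand\Poly{\mathrm{Poly}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\tH{\widetilde{H}}

\title[Spaces of Morse functions on the sphere]{Homotopy types of spaces \\ of Morse functions on the sphere}
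\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented surface and $\FF$ the space of Morse functions on $M$ with $p$ minima, $q$ saddles and $r$ maxima.
We prove that for $M=S^2$ and $q\geq3$ the universal covering of $\FF$ is homotopy equivalent to the product of $S^3$ with an infinite wedge of $(q-1)$-spheres, and that $\pi_1\FF$ embeds into the braid group of the sphere. For functions with numbered critical points the image is the kernel of an explicit homomorphism onto $\ZZZ^{p+r-1}$.
For every $M$ we show that $\pi_{q-1}\FF$ has infinite rank once $q\geq3$. Thus $\FF$ is aspherical only for functions with four critical points on the torus.

The proof rests on a connectivity theorem for the fibres of the residue map on strata of rational differentials.
This theorem also implies that an equicritical stratum of polynomials with at least three critical points has injective braid monodromy and is not aspherical.
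\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
Morse functions on a surface with given numbers of critical points of each index form a connected space, by a theorem of S.~Matveev and H.~Zieschang, see~\cite{Kud99,Maks05}.
This space is a union of orbits of the diffeomorphism group, and the homotopy groups of the orbits were found by S.~Maksymenko~\cite{Maks}.
If there is a saddle, then an orbit has virtually abelian $\pi_1$, trivial $\pi_2$, and the same higher homotopy groups as the surface. When the critical points are held fixed, the components of the orbit are contractible.
E.~Kudryavtseva~\cite{Kud12} assembled the orbits into a finite-dimensional model of the whole space, and used it to estimate the Betti numbers.

Here we describe all the homotopy groups of the whole space when the surface is a sphere. We also show that, unlike its orbits, the space is almost never aspherical in positive genus.

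Let $M$ be a closed connected oriented surface, $p,r\geq1$, $n=p+r$, and $q=n-\chi(M)\geq1$.
Denote by $\FF$ the space of Morse functions $M\to\RRR$ with $p$ minima, $q$ saddles and $r$ maxima, with the $C^\infty$ topology.
Let $\Fnum$ be its finite covering in which the critical points of each index are numbered; it is also connected~\cite{Kud99}.
Recording the extremes $z_1,\dots,z_n$ and the saddles $w_1,\dots,w_q$ gives a locally trivial fibration
\begin{equation}\label{equ:fibr}
\Ffix\longrightarrow\Fnum\longrightarrow\Conf(M)
\end{equation}
over the space of ordered configurations of $n+q$ points. The fibre $\Ffix$ consists of the functions with prescribed critical points.

If $M=S^2=\CCC\cup\infty$, then $n=q+2$, so a configuration determines, up to a factor, the $1$-form $\prod(x-w_j)\prod(x-z_i)^{-1}dx$.
Its residues define a map $\Conf(S^2)\to(\CCC^*)^n/\CCC^*$, and hence a homomorphism of the pure braid group
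$$
\nu:\pi_1\Conf(S^2)\longrightarrow\ZZZ^n/\ZZZ(e_1+\dots+e_n)\approx\ZZZ^{n-1}.
$$
The full twist of $z_i$ with $w_j$ goes to $e_i$, that of $z_i$ with $z_j$ to $-e_i-e_j$, and that of two saddles to $0$.

We write $\bigvee^\infty S^d$ for a wedge of countably infinitely many $d$-spheres.
Our results are Theorems~\ref{th:sphere}, \ref{th:genus} and~\ref{th:poly}.

\begin{thm}\label{th:sphere}
Let $M=S^2$ and $q\geq2$.

{\rm(1)} The winding numbers of the gradient along $n-1$ arcs joining $z_1$ to the other extremes give a bijection $\pi_0\Ffix\to\ZZZ^{n-1}$. Every component of $\Ffix$ is homotopy equivalent to $\bigvee^\infty S^{q-1}$.

{\rm(2)} The homomorphism $\pi_1\Fnum\to\pi_1\Conf(S^2)$ has image $\ker\nu$. It is injective if and only if $q\geq3$.

{\rm(3)} If $q\geq3$, then the universal covering of $\FF$ is homotopy equivalent to $S^3\times\bigvee^\infty S^{q-1}$. Hence
$$
\pi_i\FF\approx\pi_iS^3\oplus\pi_i\bigl(\textstyle\bigvee^\infty S^{q-1}\bigr)\qquad\text{for all } i\geq2 .
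$$
\end{thm}

The winding number map in (1) was constructed and shown to be onto in~\cite{Kud10}, where the description of $\pi_0\Ffix$ is posed as a problem.

The proof goes as follows.
By~\cite{Kud12} a Morse function may be replaced with a rational differential $\omega$ having real residues.
All differentials with given orders of zeros and poles form an aspherical space, and we study the residue map on its universal covering.
This map is not a fibration: a fibre loses some topology when a partial sum of the residues vanishes.
We identify the lost part with the set of differentials whose gradient flow has a cycle.
A zero of $\omega$ can be pushed onto such a cycle, and the ways of doing so form a highly connected arc complex.
It follows that the lost part has no effect on homology in low degrees, and that the components of $\Ffix$ are $(q-2)$-connected.
On the other hand, the decomposition into contractible pieces that comes from the orbits shows that they have homotopy dimension at most $q-1$.

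\begin{thm}\label{th:genus}
Let $M\neq S^2$. Then the universal covering of $\FF$ has the homotopy type of a CW-complex of dimension at most $q-1$. If $q\geq3$, then $\pi_{q-1}\FF$ has infinite rank.
In particular, $\FF$ is aspherical if and only if $M=T^2$ and $p=r=1$.
\end{thm}

To prove this we cut $M$ into an annulus containing all the saddles, and carry into $M$ the spheres found in genus zero.
They remain essential because $\Ffix$ admits a free action of $\ZZZ^q$ whose quotient has no homology in degree $q$.
We make no claim about $\pi_i\FF$ for $i\leq q-2$ in positive genus.

The method allows degenerate saddles, and so applies to polynomials.
For a partition $\kappa$ of $d-1$ into $\ell$ parts, let $\Poly_d[\kappa]$ be the \emph{equicritical stratum} of monic squarefree complex polynomials of degree $d$ whose critical points have multiplicities $\kappa$.
Following the roots and the critical points gives a monodromy homomorphism from $\pi_1\Poly_d[\kappa]$ to the braid group on $d+\ell$ strands.

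\begin{thm}\label{th:poly}
If $\ell\geq3$, then the monodromy homomorphism is injective, and the universal covering of $\Poly_d[\kappa]$ is homotopy equivalent to $\bigvee^\infty S^{\ell-1}$.
\end{thm}

The image of the monodromy was found by N.~Salter~\cite{Sal24}.
P.~Huxford and N.~Salter~\cite{HS} proved that it is not injective for $\ell=2$, and left open the case $\ell\geq3$.

\begin{rem}
The residue map and its resonances were studied by Q.~Gendron and G.~Tahar~\cite{GT}. The components of its generic fibres are treated in~\cite{CGPT}. In~\cite{CMST} it is considered as a stratified fibration, and the question of comparing the fundamental groups of a fibre and of the stratum is raised.
Comparing a fibre with a homotopy fibre is an idea of Zariski--Lefschetz type; for strata with many simple zeros it is applied to $\pi_1$ in~\cite{Sal25}.
Non-asphericity of a number of strata of positive genus is proved, by other methods, in~\cite{CHQY}.
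\end{rem}

Section~\ref{sect:spaces} introduces the spaces of differentials and states the connectivity result, Theorem~\ref{th:conn}.

Section~\ref{sect:foliations} treats the level lines and the gradient lines of a differential. The former give the bound on the dimension.

Sections~\ref{sect:regions} and~\ref{sect:cycles} estimate the cohomology of the set of differentials with a cycle. This is the main part of the paper.

Section~\ref{sect:proof-conn} proves Theorem~\ref{th:conn}, Section~\ref{sect:spheres} constructs essential spheres, and Section~\ref{sect:proofs} derives the three theorems above.


\section{Spaces of differentials}\label{sect:spaces}
A \emph{differential} is a meromorphic $1$-form $\omega$ on a closed Riemann surface, with numbered poles $Z=\{z_1,\dots,z_n\}$ and zeros $W=\{w_1,\dots,w_\ell\}$, where $n,\ell\geq1$.
A \emph{marking} is an isotopy class of identifications of the surface with a fixed triple $(M,Z,W)$.
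Differentials of given genus with given orders of zeros and poles form a \emph{stratum}.
The class $[\omega]\in H^1(M\setminus Z,W;\CCC)$ gives local coordinates on a marked stratum, called \emph{period coordinates}~\cite{BCGGM}.

A \emph{trajectory} of $\omega$ is a leaf of the measured foliation $\im\omega=0$ on $M\setminus(Z\cup W)$, directed so that $\re\omega>0$.
A \emph{saddle connection} is a trajectory with both ends at zeros.
Trajectories reach a zero of order $\kappa$ in $2\kappa+2$ directions, and a pole of order $b\geq2$ in $2b-2$ directions. These \emph{prongs} are alternately incoming and outgoing.

\subsection{The residue map}
Fix a stratum of genus zero.
A differential is determined by its divisor up to a factor, so the marked stratum is the product of $\CCC^*$ and a Teichm\"uller space.
Its universal covering $\YY$ is a contractible complex manifold of dimension $n+\ell-2$. (For $n=\ell=1$ we take $\YY$ to be a point.)

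For $\alpha\in\CCC^n$ put $a_i(\alpha)=e^{\alpha_i}$ if the pole $z_i$ is simple, and $a_i(\alpha)=\alpha_i$ otherwise. Let
$$
B=\{\alpha\in\CCC^n \mid a_1(\alpha)+\dots+a_n(\alpha)=0\}.
$$
Choosing branches of the logarithm, we lift the vector of residues $a$ to a map $\rho:\YY\to B$.
In period coordinates $\rho$ is a submersion. Its fibres $\YY_\alpha$ have complex dimension $\ell-1$.

Put $a_I=\sum_{i\in I}a_i$. The \emph{rank} $k(a)=k(\alpha)$ is one less than the dimension of the span of the indicator vectors of all $I\subset\{1,\dots,n\}$ with $a_I=0$.
The points of rank $\geq k$ form a closed analytic subset of $B$ of codimension $\geq k$.

A space is \emph{homologically $c$-connected} if its reduced integral homology vanishes in degrees $-1,\dots,c$. Thus it is non-empty if $c\geq-1$, and there is no condition if $c\leq-2$.

\begin{thm}\label{th:conn}
For every stratum of genus zero and every $\alpha\in B$, the fibre $\YY_\alpha$ is homologically $(\ell-2-k(\alpha))$-connected.
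If $k(\alpha)=0$, then $\YY_\alpha$ is $(\ell-2)$-connected.
\end{thm}

\begin{lem}\label{lm:base}
The manifold $B$ is $(\ell-1)$-connected.
\end{lem}
\begin{proof}
If some pole is not simple, then $B\approx\CCC^{n-1}$.
Otherwise $\ell\leq n-2$, and $B$ is the product of $\CCC$ with the universal abelian covering of the complement of $n-1$ affine hyperplanes in general position in $\CCC^{n-2}$.
By A.~Hattori~\cite{Hattori} this complement is homotopy equivalent to the $(n-2)$-skeleton of $T^{n-1}$. So $B$ is $(n-3)$-connected.
\end{proof}

\subsection{Fine markings}\label{subsect:fine}
Sometimes we add to $W$ a few regular points, regarded as zeros of order $0$ and not counted in $\ell$.
Forgetting them is a locally trivial fibration of the spaces $\YY$ which has contractible fibres and commutes with $\rho$. So they do not change the homotopy type of $\YY_\alpha$.

Choose $j\geq1$ points among the zeros and the non-simple poles, and blow them up to circles.
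A \emph{fine marking} is a marking of the resulting bordered surface that also matches the directed prongs on these circles with those of a fixed model.

\begin{lem}\label{lm:fine}
In genus zero, each component of the space of finely marked differentials is a copy of $\YY$.
The components correspond bijectively to the values of the winding numbers of the trajectory field along $j-1$ arcs joining the first circle to the others.
On a component, the winding number along an arc from the first circle to a simple pole $z_i$ equals $\pm\im\alpha_i/2\pi$ plus a constant.
\end{lem}
\begin{proof}
If $Z\cup W$ consists of two points, we only use the case $j=1$, in which the space is a point. Otherwise fine markings form a $\ZZZ^j$-covering of the marked stratum. The $i$-th generator moves each prong on the $i$-th circle to the next prong of the same direction, and changes by $\pm1$ the winding number of an arc ending there.
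The loop $e^{i\theta}\omega$ generates the fundamental group of the marked stratum and acts as $(\pm1,\dots,\pm1)$. This gives the first two statements.
Near $z_i$ the trajectories make the angle $-\arg a_i$ with the radii, which gives the third.
\end{proof}

\subsection{Morse functions and differentials}\label{subsect:morse}
Now let the genus be arbitrary and all poles simple.
Let $C$ be either a single real vector of residues, or the cone of all real vectors of residues with given signs.
Denote by $\TT_C$ the manifold of marked differentials with residues in $C$ for which $\re\omega$ is exact. Thus $\re\omega=df$, where $f$ is harmonic on $M\setminus Z$, and the trajectories are the gradient lines of $f$.

In genus zero exactness is automatic, and
\begin{equation}\label{equ:TC}
\TT_C=\bigsqcup\rho^{-1}(C'),
\end{equation}
where $C'$ runs over the lifts of $C$ to $B$, taken modulo $2\pi i(1,\dots,1)$.
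These lifts are distinguished by the winding numbers along $n-1$ arcs joining $z_1$ to the other poles.
The pure mapping class group permutes them by translations. For simple zeros the translation is given by $\nu$, and for multiple zeros by the homomorphism defined in the same way.

\begin{lem}\label{lm:model}
Let the zeros be simple, and let $C$ be the cone of vectors with $p$ positive and $r$ negative entries. Then $\Ffix\simeq\TT_C$, compatibly with the action of the pure mapping class group.
\end{lem}
\begin{proof}
We use~\cite[Theorem~2.5 and Statement~4.3]{Kud12}, with all critical points fixed.
A \emph{framed Morse function} is a pair $(f,\beta)$. Here $f\in\Ffix$ equals $-1$ at the minima and $1$ at the maxima, $\beta$ is a closed form on $M\setminus Z$ with $df\wedge\beta>0$ off $W$, and the pair has a standard form near the critical points.
The cited results say that $\Ffix$ is homotopy equivalent, through the natural forgetful maps, to the space $\widetilde{\mathcal M}$ of isotopy classes of such pairs. This space is a manifold with local coordinates $f|_W\in(-1,1)^q$ and $[\beta]\in H^1(M\setminus Z,W;\RRR)$.

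The form $df+i\beta$ defines a flat structure with a cylindrical end at each extreme.
Prolonging these cylinders to infinity identifies $\widetilde{\mathcal M}$ with the space of $\omega\in\TT_C$ equipped with a primitive of $\re\omega$ whose critical values lie in $(-1,1)$.
Since $\re\omega$ can be multiplied by any positive number while $\im\omega$ is kept, the projection of this space to $\TT_C$ is a homotopy equivalence.
\end{proof}


\section{Two foliations related to a differential}\label{sect:foliations}

\subsection{Level lines}
For $\omega\in\TT_C$ let $\mu(\omega)$ be the number of critical components of level sets of $f$.
The following lemma is the counterpart for differentials of~\cite[Theorem~1.5(1)]{Maks} and of the stratification in~\cite{Kud12}.

\begin{lem}\label{lm:dim}
The sets $\{\mu\geq c\}$ are open in $\TT_C$, and $\{\mu=c\}$ is a submanifold of codimension $\ell-c$ with contractible components.
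Hence $\TT_C$ has the homotopy type of a CW-complex of dimension at most $\ell-1$.
\end{lem}
\begin{proof}
Under a small change of $\omega$ a critical component can only split. It does not split exactly when the values of $f$ at its zeros stay equal. These are $\ell-\mu(\omega)$ independent linear conditions on the periods.

The critical components cut $M\setminus Z$ into cylinders. Fix this decomposition up to isotopy.
Then a marked differential is given by the lengths of the edges of the critical components, and by the heights and the real twists of the finite cylinders.
These parameters are linear in the periods, and are subject only to linear equations and positivity.
So the differentials with a given decomposition form a convex set, open in $\{\mu=c\}$. These sets partition $\{\mu=c\}$, so they are its components.
Therefore $\{\mu\geq c\}$ is obtained from $\{\mu\geq c+1\}$, up to homotopy, by attaching $(\ell-c)$-cells.
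\end{proof}

\subsection{Trajectories}\label{subsect:traj}
From here to the end of Section~\ref{sect:cycles} the genus is zero, and \emph{$\re a_i\neq0$ at every simple pole}.

A \emph{cycle} of $\omega$ is a closed trajectory, or a simple closed curve made of coherently directed saddle connections.
Let $\Omega(\omega)$ be the union of all cycles. We call $\omega$ \emph{acyclic} if $\Omega(\omega)=\varnothing$.
We need three elementary facts; for the structure of trajectories see~\cite[\S2]{HKK}.

(a) If $I$ is the set of poles to the left of a cycle, then its length is $2\pi i\,a_I$. So $\re a_I=0$ and $a_I\neq0$.

(b) On a sphere, a non-closed trajectory tends in each direction to a zero or a pole. Closed trajectories fill finitely many cylinders of finite width, whose boundaries are unions of cycles. So $\Omega(\omega)$ is compact, and it contains every subsurface that has no poles and is bounded by trajectories.

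(c) For a sequence converging to $\omega$ in $\YY_\alpha$, the cycles stay away from the poles and, by (a), have bounded length. Any sequence of them therefore subconverges to a closed directed curve, which lies in $\Omega(\omega)$.

\begin{lem}\label{lm:convex}
Let $\omega$ be acyclic. The differentials having the same marked measured foliation as $\omega$, and any prescribed vector $\im a$ with zero sum, form a non-empty convex set in period coordinates.
\end{lem}
\begin{proof}
The trajectories that meet zeros cut the surface into strips and half-planes.
The foliation determines their widths and the pattern of the gluing. What remains is to choose the positive lengths of the saddle connections and a real shear in each strip.
The saddle connections, together with one segment between zeros across each strip, form a deformation retract of $S^2\setminus Z$.
So the choices correspond to the classes $u=[\re\omega]\in H^1(S^2\setminus Z,W;\RRR)$ that are positive on the saddle connections.

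Take any class with the prescribed periods around the poles.
By acyclicity there is a function on $W$ that increases along every saddle connection. Adding a large multiple of its coboundary makes the class positive.
\end{proof}

\begin{rem}\label{rem:convex}
We use the lemma in the following way.
Suppose that an acyclic foliation is assigned to each point of a manifold, and that the assignment is \emph{continuous}, meaning that locally it comes from a continuous family of differentials.
A partition of unity then gives a global family with these foliations and with prescribed $\im a$, unique up to homotopy.
Consequently, a bijection between the foliations occurring in two spaces of this kind, continuous in both directions, gives a homotopy equivalence of the spaces.

To check continuity, note that a small change of $[\im\omega]$ with $\re a$ fixed is made by adding a small closed form vanishing near $Z\cup W$. Its effect on the foliation does not depend on $\re\omega$.
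\end{rem}


\section{Regions}\label{sect:regions}
We shall cut differentials along cycles. In this section we study the pieces.

A \emph{region} is a translation surface of genus zero with at least one pole, and with $j\geq1$ boundary circles that run along trajectories. We prescribe the following data.
\begin{itemize}
\item The orders and the residues $a_i$ of the poles. Necessarily $\sum\re a_i=0$.
\item On each boundary circle, a non-empty set of \emph{vertices}, the angles at them (positive multiples of $\pi$), and the directions and lengths of the \emph{edges} between them.
\item The positive orders of $m\geq0$ numbered \emph{free zeros}. A free zero of order $\kappa$ is either an interior point with angle $(2\kappa+2)\pi$, or a point inside an edge with angle $(2\kappa+1)\pi$.
\end{itemize}
There are no other singular points.
A free zero on an edge becomes an ordinary zero if a thin band is attached along that edge. So it is the limit of interior zeros approaching the edge.

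A boundary circle is \emph{flat} if the angles at all its vertices equal $\pi$.
A region is \emph{reduced} if each boundary circle has an angle greater than $\pi$, at a vertex or at a free zero.
In that case shrink each circle to a point, called a \emph{node}. An angle $t\pi$ sends $t-1$ trajectories into the region, so a node has at least two prongs. Thus it is a zero of order $\geq0$ of a measured foliation on the sphere.
A reduced region is \emph{acyclic} if this foliation has no cycles.
A general region is \emph{acyclic} if it is obtained from a reduced acyclic one by attaching cylinders of closed trajectories to some boundary circles.

Let $\RR$ be the space of marked acyclic regions with the given data. A marking fixes the vertices, and is defined after the free zeros are pushed slightly off the boundary.
Local coordinates on $\RR$ are the periods giving the relative positions of the $m$ free zeros and the $j$ circles. Each free zero on an edge is subject to one inequality.
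So $\RR$ is an oriented manifold with corners of dimension $2(m+j-1)$.

\begin{prop}\label{pr:region}
Suppose that no boundary circle is flat, and that Theorem~\ref{th:conn} holds for the strata having the same poles as the region. Put $k=k(\re a)$. Then
$$
H^i_c(\RR;L)=0\qquad\text{for } i>m+2(j-1)+k
$$
and constant coefficients $L$. If $k=0$, this holds for every local system $L$.
\end{prop}
\begin{proof}
We may assume that $m\geq1$.
Fix arcs from a vertex of the first circle to a vertex of each other circle, and to each simple pole.
The winding numbers along these arcs are locally constant on $\RR$. Let $\RR_\varnothing$ be the subspace where they take given values.
By Poincar\'e--Lefschetz duality it suffices to show that the pair $(\RR_\varnothing,\partial\RR_\varnothing)$ is $(m-1-k)$-connected.
Throughout this proof, connectivity is understood homologically if $k>0$.

A \emph{tether} is an isotopy class of embedded arcs from the interior of an edge to a free zero, avoiding the poles and the other zeros.
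Systems $T$ of disjoint tethers ending at distinct zeros are the simplices of a complex $A$.
This complex is $(m-2)$-connected, by A.~Hatcher and N.~Wahl~\cite[Proposition~7.2]{HW}.

A free zero lying on an edge determines a tether, namely the track along which it is pushed inside.
Let $\RR_T\subset\RR_\varnothing$ be the closed face where all the tethers of $T$ arise in this way. Its interior $\RR_T^\circ$ is the set where no others arise.
The faces $\RR_{\{t\}}$ cover $\partial\RR_\varnothing$, and their intersections are the faces $\RR_T$.

\begin{claim}\label{cl:face}
$\RR_T\simeq\YY_\alpha$, where $a(\alpha)=\re a$ and the zeros of the stratum are the $j$ nodes and the $m-|T|$ untethered free zeros.
\end{claim}
\begin{proof}
On $\RR_T^\circ$ the cyclic sequence of angles along each circle is constant.
So shrinking the circles gives an acyclic foliation with nodes of fixed orders, finely marked at the nodes.
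Conversely, the foliation of the region is recovered by inserting the boundary edges between the appropriate prongs.
This bijection is continuous in both directions, because the closed forms of Remark~\ref{rem:convex} can be taken to vanish near the boundary.

Lemma~\ref{lm:convex} holds for $\RR_T^\circ$ with the same proof. One starts with a class having the required values on the boundary, and adds the coboundary of a function that is constant on each circle.
By Remark~\ref{rem:convex}, $\RR_T^\circ$ is homotopy equivalent to the space of finely marked differentials with residues $\re a$ and with the given winding numbers.
Here we may replace the chosen arcs with arcs disjoint from $T$, since this changes the winding numbers by constants.
By Lemma~\ref{lm:fine} that space is a single fibre $\YY_\alpha$.
\end{proof}

If $T\neq\varnothing$, then some node has positive order. By Theorem~\ref{th:conn}, $\RR_T$ is then $(m-|T|-1-k)$-connected.
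In particular it is non-empty for $|T|\leq m-k$. So the nerve of our covering is a subcomplex of $A$ containing its $(m-1-k)$-skeleton.

The nerve theorem~\cite{Bjorner} says that a union is $c$-connected if its nerve is, and if every non-empty intersection of $t$ members is $(c-t+1)$-connected. The homological version follows from the Mayer--Vietoris spectral sequence.
With $c=m-2-k$ we see that $\partial\RR_\varnothing$ is $(m-2-k)$-connected.

If some node has positive order already for $T=\varnothing$, then $\RR_\varnothing$ is $(m-1-k)$-connected, and we are done.

Otherwise all the nodes are regular points. Choose a tether $t$, ending at a zero $w$.
Shrinking the circles and forgetting the regular nodes assigns to each point of $\RR_\varnothing^\circ\cup\RR_{\{t\}}^\circ$ a foliation with $m$ zeros of the original orders.
This assignment is continuous, since the arrival of $w$ at the edge corresponds to a collision of $w$ with a forgotten point.
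So the equivalences of Claim~\ref{cl:face} for $\varnothing$ and for $\{t\}$, followed by those of~\S\ref{subsect:fine}, are restrictions of one map.
Hence $\RR_{\{t\}}\subset\RR_\varnothing$ is a homotopy equivalence, and $\partial\RR_\varnothing\to\RR_\varnothing$ has a right homotopy inverse.
As $\partial\RR_\varnothing$ is $(m-2-k)$-connected, the pair is $(m-1-k)$-connected.
\end{proof}


\section{Differentials with a cycle}\label{sect:cycles}
Fix $\alpha\in B$, with residues $a$ as in~\S\ref{subsect:traj}, and put $k=k(\re a)$.
Let $K\subset\YY_\alpha$ be the set of differentials having a cycle. It is closed by~\ref{subsect:traj}(c).
In this section \emph{we assume Theorem~\ref{th:conn} for all strata with fewer than $n$ poles}. The coefficients $L$ are constant if $k\geq2$, and form an arbitrary local system if $k\leq1$.

\begin{prop}\label{pr:key}
$H_i(\YY_\alpha,\YY_\alpha\setminus K;L)=0$ for $i<\ell-k$.
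\end{prop}

Say that a space $E$ has \emph{size} $\leq d$ if $H_c^i(E;L)=0$ for all $i>d$ and all such $L$.
Since $\dim_\RRR\YY_\alpha=2\ell-2$, the proposition follows by duality once we show that $K$ has size $\leq\ell-2+k$.

\subsection{The pattern of a differential}\label{subsect:pattern}
Let $\omega\in K$, and let $\Gamma$ be the graph formed by the cycles that pass through zeros.
Each component of $\Gamma$ is strongly connected as a directed graph.
Call a zero \emph{free} if either none of its prongs lies in $\Gamma$, or exactly two do and these are adjacent.
Otherwise call it \emph{rigid}.
Let $c_0$ be the union of the components of $\Gamma$ that contain rigid zeros, regarded as a graph whose vertices are the rigid zeros only.

Any other component of $\Gamma$ is a circle. It has a cylinder of closed trajectories on at most one side, because it passes through a zero.
So a component of $\Omega(\omega)$ without rigid zeros is either such a circle, or a cylinder bounded by two of them. In both cases we call it a \emph{loose annulus}.

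Choose a point in each loose annulus, and add to $c_0$ the cycle through that point, with the point as its only vertex and with both angles equal to $\pi$. This gives a graph $c$.
Cutting along $c$ divides the sphere into \emph{faces}. A free zero lying on $c$ is assigned to the face containing its remaining prongs.

A face without poles lies in $\Omega(\omega)$ by~\ref{subsect:traj}(b). So it has no free zeros and no angles greater than $\pi$, and it is a cylinder by the Gauss--Bonnet formula.

A face with poles is an acyclic region. Indeed, remove the cylinders of closed trajectories adjacent to its boundary, and shrink the boundary circles of what is left.
By strong connectivity, a cycle in the result could be completed to a closed directed curve of $\omega$ not contained in $\Omega(\omega)$, which is impossible.

By a \emph{pattern} we mean the following combinatorial data: a directed graph $c\subset S^2$ that is a union of directed cycles, the angles at its corners, and a distribution of the poles and of some free zeros among its faces. We require that the faces without poles be annuli with flat boundary and no free zeros, and that $\re a$ sum to zero over each face.
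We have just attached a pattern to each $\omega\in K$.

\begin{lem}\label{lm:strata}
$K$ has a finite filtration by closed subsets such that, on each difference of consecutive terms, the pattern is locally constant and $c_0$ and the loose annuli vary continuously.
\end{lem}
\begin{proof}
Let $\eta$ be the number of prongs at rigid zeros that lie in $\Gamma$. Let $s_0$ be the number of components of $c_0$, and $t$ the number of loose annuli.
We show that the triple $(\eta,-s_0,t)$ is upper semicontinuous for the lexicographic order, and that its level sets have the required property.

Let $\omega'$ be close to $\omega$. By~\ref{subsect:traj}(c), $\Omega(\omega')$ lies in a small regular neighbourhood $N$ of $\Omega(\omega)$, and a prong lying in $\Gamma'$ also lies in $\Gamma$.
So free zeros stay free, and $\eta'\leq\eta$.

Let $\eta'=\eta$. Then the rigid zeros and their prongs in $\Gamma$ are unchanged. Each component of $c_0'$ is close to a part of one component of $c_0$, so $s_0'\geq s_0$.

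Let also $s_0'=s_0$, so that the components have the same sets of vertices.
The form $\im\omega'$ is exact on $N$, because the residues are fixed. Its primitive therefore takes one value at all the vertices of a component.
Consider the trajectory of $\omega'$ that starts along an edge of $c_0$, continued along $\Gamma'$ if it meets a free zero.
It cannot leave $N$, so at each free zero of that edge it keeps following the edge.
By the equality of the values, it arrives exactly at the end vertex. Thus $c_0'$ is a small deformation of $c_0$.

Now $N\setminus c_0'$ is a union of annuli, and a loose annulus of $\omega'$ is parallel to the core of one of them.
By~\ref{subsect:traj}(b), that annulus is not adjacent to $c_0'$, and it contains no other loose annulus.
So $t'\leq t$. If $t'=t$, then every loose annulus persists and the pattern is the same.
\end{proof}

\begin{lem}\label{lm:count}
Let $c$ be the pattern of $\omega\in K$. Let $s$ be the number of components of $c$, and $b+1$ the number of faces with poles. For such a face $R$, let $k_R$ be the rank of the restriction of $\re a$ to its poles.
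Then
$$
1\leq s\leq b,\qquad b+\sum k_R\leq k .
$$
\end{lem}
\begin{proof}
The spans defining the numbers $k_R+1$ form a direct sum inside the span defining $k+1$. This gives the second inequality.

The components and the faces of $c$ are the vertices of a tree, whose edges are the boundary circles. Every component has degree at least $2$ in this tree.
A component of degree $2$ is a circle, and both adjacent faces contain poles.
Indeed, if the circle passes through a rigid zero, then it has an angle greater than $\pi$ on each side. If it lies in a loose annulus, then it is the only component of $c$ in its component of $\Omega(\omega)$.

So the $h$ faces without poles are the edges of a forest on the components of degree $\geq3$. Hence there are at least $h$ such components.
Summing $\deg-1$ over all components, we get $b+h\geq s+h$.
\end{proof}

In particular each face has fewer than $n$ poles, and all $k_R$ vanish if $k\leq1$. So Proposition~\ref{pr:region} is available for our coefficients.

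\subsection{Gluing regions}
Let $c$ be any pattern, with $s$ components, $v$ vertices and $m$ free zeros.
Consider all ways of giving lengths to the edges, and of filling the faces with marked acyclic regions having the residues $a$, or with marked cylinders if they have no poles.
Let $K(c)$ be the space of those fillings in which, after gluing, the free zeros are distinct from one another and from the vertices.

Let $\overline K(c)\supset K(c)$ be the space in which two kinds of \emph{collisions} are allowed. Free zeros of different faces may occupy the same point of $c$, and a free zero on a flat boundary circle may pass through the vertices of that circle.
Then $\overline K(c)$ is a manifold with corners, and all collisions occur in its boundary. Hence every local system on $K(c)$ extends to $\overline K(c)$.

\begin{lem}\label{lm:gluing}
$K(c)$ has size $\leq d(c):=v+m+s-2+\sum k_R$. The same holds for any open subset of $\overline K(c)$ obtained by allowing some of the collisions.
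\end{lem}
\begin{proof}
First we show that $\overline K(c)$ has size $\leq d(c)$.

Suppose that a face with poles has a flat boundary circle.
The width of the cylinder attached along that circle is an independent parameter, because all collisions on the circle are allowed.
So $\overline K(c)$ has a direct factor $[0,\infty)$, and its cohomology with compact supports vanishes.

Suppose there is no such circle, and project $\overline K(c)$ to the space of lengths of the edges.
The signed length of each closed curve in $c$ is determined by the residues, so this space has dimension at most $v-s$.
A fibre is the product over all faces $R$ of the spaces $\RR$ of Section~\ref{sect:regions}.
For a face without poles we take instead the $2$-dimensional space of marked cylinders, and put $m_R=k_R=0$ and $j_R=2$.
The tree of Lemma~\ref{lm:count} gives $\sum(j_R-1)=s-1$.
By Proposition~\ref{pr:region} and the Leray spectral sequence, applied also to the projections of the product, the size is at most
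$$
v-s+\sum_R\bigl(m_R+2(j_R-1)+k_R\bigr)=d(c).
$$

Now use induction on $v+m$.
Stratify $\overline K(c)\setminus K(c)$ by the collisions that occur, and regard each point of collision as a vertex.
Then every stratum is a disjoint union of components of spaces $K(c')$, where $c'$ has the same $s$ and $k_R$ as $c$, and smaller $v+m$.
The markings agree, since cutting a face along tethers identifies its new mapping class group with the stabilizer of those tethers.
So all these strata have size $\leq d(c)-1$, and so does any closed union $D$ of them.
The lemma follows from the exact sequence
$$
H_c^{i-1}(D;L)\to H_c^i(\overline K(c)\setminus D;L)\to H_c^i(\overline K(c);L). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
Let $E$ be a connected component of one of the differences in Lemma~\ref{lm:strata}. Let $c$ be its pattern and $t$ the number of its loose annuli.
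It suffices to show that $E$ has size $\leq\ell-2+k$.

Let $\widehat E$ be the space of $\omega\in E$ with a point chosen in each loose annulus.
The projection $\widehat E\to E$ is proper, and its fibres are homotopy equivalent to $T^t$.
Their cohomology forms constant sheaves, since the annuli are distinguished by the poles they separate and are oriented by the trajectories.
So the top degree of non-zero $H_c^*(\,\cdot\,;L)$ for $\widehat E$ exceeds that for $E$ by exactly $t$.

Let $\widehat E'\to\widehat E$ be the regular covering given by markings of the faces, and $G$ its group.
By~\S\ref{subsect:pattern}, cutting along $c$ maps $\widehat E'$ to the open subset $U\subset\overline K(c)$ in which the only collisions allowed are those of a single free zero with a chosen point.
Conversely, gluing a point of $U$ gives a differential with pattern $c$. Indeed, the faces are arranged in a tree, so any further cycle would give a cycle in one of the shrunken regions.

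Thus $\widehat E'\to U$ is a covering. It is trivial over each component of $U$, because markings of the faces determine a fine marking at a vertex of $c$, and hence a lift to $\YY$ by Lemma~\ref{lm:fine}.
Since $v+m=\ell+t$, Lemmas~\ref{lm:gluing} and~\ref{lm:count} show that $\widehat E'$ has size at most
$$
\ell+t+s-2+\sum k_R\ \leq\ \ell+t-2+k .
$$
The spectral sequence $H_u(G;H_c^i(\widehat E'))\Rightarrow H_c^{i-u}(\widehat E)$ gives the same bound for $\widehat E$. Hence $E$ has size $\leq\ell-2+k$.
\end{proof}


\section{Proof of Theorem~\ref{th:conn}}\label{sect:proof-conn}
We use induction on the number $n$ of poles. If $n=1$, then $B$ is a point and $\YY_\alpha=\YY$ is contractible. So we may use Proposition~\ref{pr:key}.

A morphism of complex algebraic varieties is a locally trivial fibration over a dense Zariski open subset of the target, by J.-L.~Verdier~\cite[Corollaire~5.1]{Verdier}.
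Applying this to the residue map of the stratum, we find a hypersurface $\Delta\subset B$ such that $\rho$ is a locally trivial fibration over the connected set $B^\circ=B\setminus\Delta$.
Let $Y$ be its fibre. It is non-empty because $\rho$ is open.

\begin{claim}\label{cl:spec}
Let $\alpha\in B$ have rank $k$. There is a path $\alpha_\tau$ that starts at $\alpha$ and lies in $B^\circ$ for $\tau>0$, and a homotopy $\sigma_\tau:\YY_\alpha\to\YY_{\alpha_\tau}$ with $\sigma_0=\mathrm{id}$, such that for $\tau>0$:

{\rm(1)} $\sigma_\tau$ is bijective on $\tH_i$ for $i\leq\ell-2-k$, and onto for $i=\ell-1-k$;

{\rm(2)} if $k=0$, then $\sigma_\tau$ is a homotopy equivalence;

{\rm(3)} if $k\leq1$ and $\ell\geq3$, then $\sigma_\tau$ is bijective on $\pi_0$ and onto on $\pi_1$.
\end{claim}
\begin{proof}
Multiplying all differentials by a suitable $e^{i\theta}$, we may assume that $\re a_I=0$ only when $a_I=0$.
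Then $k(\re a)=k$, and the assumption of~\S\ref{subsect:traj} holds. By~\ref{subsect:traj}(a), every differential in $\YY_\alpha$ is acyclic.

The vectors $a+iy$, with $y$ real and $\sum y_i=0$, are Zariski dense in the space of residues. So for some $y$ the lift $\alpha_\tau$ of $a+i\tau y$ lies in $B^\circ$ for all small $\tau>0$.
By Lemma~\ref{lm:convex}, the same acyclic foliations occur in all the fibres $\YY_{\alpha_\tau}$.
Remark~\ref{rem:convex} then gives a family of homotopy equivalences $\sigma_\tau:\YY_\alpha\to\YY_{\alpha_\tau}\setminus K$.

Now (1) is Proposition~\ref{pr:key} with $L=\ZZZ$, and (3) is the same proposition with coefficients in the group ring of $\pi_1$. If $k=0$, then $K=\varnothing$, which gives (2).
\end{proof}

By (1) and (2) it remains to prove that $Y$ is $(\ell-2)$-connected. We may assume that $\ell\geq2$.

\begin{claim}\label{cl:monodromy}
$\pi_1B^\circ$ acts trivially on $\tH_i(Y)$ for $i\leq\ell-2$.
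\end{claim}
\begin{proof}
By Lemma~\ref{lm:base}, $B$ is simply connected. So $\pi_1B^\circ$ is normally generated by small loops around $\Delta$ at general points $\alpha$ of its components. These points have rank $\leq1$.
By Claim~\ref{cl:spec}(1), every class in $\tH_i(Y)$ comes from a cycle in $\YY_\alpha$.
Over a small ball around $\alpha$, the submersion $\rho$ is a product near any compact subset of $\YY_\alpha$. Hence the small loop fixes this class.
\end{proof}

Let $U\subset B$ be an oriented submanifold of real dimension $e$.
The sheaf $R^{2\ell-2-t}\rho_!\ZZZ$ has stalks $H_t(\YY_\alpha)$. So the cone of the trace map $R\rho_!\ZZZ[2\ell-2]\to\ZZZ$ has cohomology sheaves $\HH_t$, $t\geq-1$, with stalks $\tH_t(\YY_\alpha)$.
The Leray spectral sequence with compact supports takes the homological form
\begin{equation}\label{equ:leray}
E^2_{s,t}=H_c^{e-s}(U;\HH_t)\ \Longrightarrow\ H_{s+t+1}(U,\rho^{-1}U),
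\end{equation}
where the right side is the relative homology of the map $\rho$.
If $\HH_t$ vanishes outside a closed subset of real codimension $c$, then $E^2_{s,t}=0$ for $s<c$.

\begin{claim}\label{cl:homology}
$\tH_i(Y)=0$ for $i\leq\ell-2$.
\end{claim}
\begin{proof}
Let $0\leq i\leq\ell-2$, and assume the claim in lower degrees. Take $U=B$.
For $t<i$, Claim~\ref{cl:spec}(1) shows that $\HH_t$ vanishes outside the set of points of rank $\geq\ell-1-t$. So $E^2_{s,t}=0$ for $s<2(\ell-1-t)$.
This includes $s=i+1-t$, so no differential hits $E^2_{0,i}$.
Therefore $E^2_{0,i}$ embeds into $H_{i+1}(B,\YY)$. This group is zero by Lemma~\ref{lm:base}, as $\YY$ is contractible.

Since $\Delta$ has real codimension $2$, we have $E^2_{0,i}=H_c^e(B^\circ;\HH_i)$. This is the group of coinvariants of $\pi_1B^\circ$ in $\tH_i(Y)$, which equals $\tH_i(Y)$ by Claim~\ref{cl:monodromy}.
\end{proof}

\begin{claim}
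If $\ell\geq3$, then $\pi_1Y=0$.
\end{claim}
\begin{proof}
As in any fibration, the group $G=\pi_1(\rho^{-1}B^\circ)$ acts on $\pi_1Y$, and the loops of $Y$ act by conjugation.
Since $\YY$ is simply connected, $G$ is normally generated by small loops around $\rho^{-1}\Delta$ at general points $\omega$.
Such a point lies in a fibre $\YY_\alpha$ of rank $\leq1$. By Claim~\ref{cl:spec}(3), every element of $\pi_1Y$ comes from a loop in $\YY_\alpha$ based at $\omega$.
As in Claim~\ref{cl:monodromy}, the small loop fixes this element.
So $G$ acts trivially, and $\pi_1Y$ is abelian. It vanishes by Claim~\ref{cl:homology}.
\end{proof}

The Hurewicz theorem now completes the proof of Theorem~\ref{th:conn}. \qed

\begin{cor}\label{cor:real}
In genus zero, let $C$ be either a cone as in~\S\ref{subsect:morse}, or a real vector of rank $0$. Then each space $\rho^{-1}(C')$ in~\eqref{equ:TC} is $(\ell-2)$-connected.
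\end{cor}
\begin{proof}
Only the case of a cone needs proof.
The points of rank $\geq k$ have real codimension $\geq k$ in $C'$.
By Theorem~\ref{th:conn}, the sequence~\eqref{equ:leray} for $U=C'$ has $E^2_{s,t}=0$ for $s+t\leq\ell-2$.
Since $C'$ is contractible, $\rho^{-1}(C')$ is homologically $(\ell-2)$-connected.

Let $\ell\geq3$, and consider a covering of $\rho^{-1}(C')$.
Its monodromy along any loop in a fibre is trivial, since the loop can be moved to a nearby fibre of rank $0$.
Over the set $C_1$ of points of rank $\leq1$ the fibres are connected. So there the covering is pulled back from a covering of $C_1$.
The group $\pi_1C_1$ is normally generated by small loops near points of rank $2$. Over such a point the fibre is non-empty, so $\rho$ has a local section, and the monodromy of the small loop is trivial.
Thus the covering is trivial outside a subset of codimension $2$, and hence it is trivial.
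\end{proof}


\section{Essential spheres}\label{sect:spheres}
In this section the genus is arbitrary and $\ell\geq2$.
Let $\gamma_0,\dots,\gamma_\ell$ be disjoint simple closed curves that are parallel in $M\setminus Z$, with exactly one zero in the annulus between any two consecutive curves.
Assume that in $M\setminus(Z\cup W)$ they are essential, non-peripheral and pairwise non-isotopic.
The Dehn twists along them generate a subgroup $\ZZZ^{\ell+1}$ of the mapping class group.

\begin{lem}\label{lm:spheres}
Let $\Lambda\subset\ZZZ^{\ell+1}$ be a subgroup of rank $\ell$. Suppose that some $(\ell-2)$-connected $\Lambda$-space admits an equivariant map to $\TT_C$.
Then, for some component of $\TT_C$, the image of the Hurewicz map $\pi_{\ell-1}\to H_{\ell-1}$ has infinite rank.
\end{lem}
\begin{proof}
The group $\Lambda$ is torsion free, so it acts freely and properly on $\TT_C$.

Consider a component of $\{\mu=c\}$. Up to finite index, its stabilizer in the mapping class group consists of products of twists along the finite cylinders of level lines.
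Such a product determines the curves that occur in it.
At most one $\gamma_i$ is isotopic to a level line, because an annulus bounded by level lines and containing no poles contains no zeros.
So the stabilizer in $\Lambda$ has rank at most $1$. It is trivial if $c=1$, since then there are no finite cylinders.
By Lemma~\ref{lm:dim}, $\TT_C/\Lambda$ is therefore built, up to homotopy, from cells of dimension $\leq\ell-1$. In particular $H_\ell(\TT_C/\Lambda)=0$.

Let $\Lambda$ act on $\RRR^\ell$ by translations, with a cube as a fundamental domain.
By the assumption there is an equivariant map of the $(\ell-1)$-skeleton of $\RRR^\ell$ to $\TT_C$. The boundary of the cube gives a spherical class $\xi\in H_{\ell-1}(\TT_C)$.
If $\xi$ were zero, the map would extend to an equivariant chain map on all of $\RRR^\ell$.
This would give a class in $H_\ell(\TT_C/\Lambda)$ that projects to a generator of $H_\ell(\Lambda)\approx\ZZZ$. Hence $\xi\neq0$.

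By Lemma~\ref{lm:dim}, $H_{\ell-1}(\TT_C)$ embeds into the free abelian group on the components of $\{\mu=1\}$, which is a free $\ZZZ\Lambda$-module.
So the translates of $\xi$ are linearly independent.
\end{proof}

\begin{cor}\label{cor:wedge}
Under the assumptions of Corollary~\ref{cor:real}, and for $\ell\geq2$, each space $\rho^{-1}(C')$ is homotopy equivalent to $\bigvee^\infty S^{\ell-1}$.
\end{cor}
\begin{proof}
By Corollary~\ref{cor:real} and Lemma~\ref{lm:dim}, it is a wedge of at most countably many $(\ell-1)$-spheres.
We have $n\geq\ell+2\geq4$, so the curves $\gamma_i$ can be chosen to separate $z_1,z_2$ from the other poles.
The twist along $\gamma_i$ translates the lifts of $C$ by a multiple of $e_1+e_2$.
So a subgroup $\Lambda$ of rank $\ell$ preserves $\rho^{-1}(C')$, and Lemma~\ref{lm:spheres} applies to the inclusion of this space.
\end{proof}


\section{Proofs of Theorems~\ref{th:sphere}, \ref{th:genus} and~\ref{th:poly}}\label{sect:proofs}

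\begin{proof}[Proof of Theorem~\ref{th:sphere}]
Statement (1) follows from Lemma~\ref{lm:model}, Eq.~\eqref{equ:TC} and Corollary~\ref{cor:wedge}.

The braid group acts on $\pi_0\Ffix$ by translations through $\nu$. So the exact sequence of~\eqref{equ:fibr} shows that the image of $\pi_1\Fnum$ is $\ker\nu$.

Moving the first three critical points to $0,1,\infty$, we get
$$
\Fnum=PSL_2(\CCC)\times\FF',\qquad \Conf(S^2)=PSL_2(\CCC)\times\mathcal M_{0,n+q}.
$$
Here $\FF'$ fibres over the aspherical manifold $\mathcal M_{0,n+q}$, with fibre $\Ffix$.
Hence the kernel in (2) is the fundamental group of a component of $\Ffix$. By (1) it is trivial exactly when $q\geq3$.
In that case the universal covering of $\FF'$ is homotopy equivalent to this component, while that of $PSL_2(\CCC)$ is homotopy equivalent to $S^3$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:genus}]
Now $\Conf(M)$ is aspherical. By~\eqref{equ:fibr} and Lemma~\ref{lm:model}, the universal covering of $\FF$ is homotopy equivalent to that of any component of $\TT_C$.
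So the bound on the dimension follows from Lemma~\ref{lm:dim}.
We have $q\geq2$, with equality only for $M=T^2$ and $p=r=1$; in that case the universal covering is contractible.
It remains to verify the assumption of Lemma~\ref{lm:spheres}.

Let $g$ be the genus of $M$. Gluing the opposite sides of a $(4g+2)$-gon gives a bipartite graph in $M$ with two vertices and a single face.
Attach leaves to obtain $p$ black and $r$ white vertices, and then delete one of the original edges.
The resulting graph has $q$ edges, and its complement is an annulus with non-separating core.
The boundary circles of the annulus have $2s_1$ and $2s_2$ sides, where $s_1+s_2=q$.

Consider the stratum of genus zero with $q$ simple zeros and two poles, of orders $s_1+1$ and $s_2+1$.
Use our annulus as the model for fine markings at the poles, matching its black corners with the prongs from which trajectories emerge.
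By Lemma~\ref{lm:fine}, a component of the finely marked stratum is a copy of $\YY$. Let $E\subset\YY$ be the fibre with residues $(1,-1)$.
It has rank $0$, so it is $(q-2)$-connected by Theorem~\ref{th:conn}.

Take the curves $\gamma_0,\dots,\gamma_q$ parallel to the core of the annulus.
The twist along each of them adds a constant to the winding number of an arc crossing the annulus. So a subgroup $\Lambda$ of rank $q$ preserves $E$.

For $\omega\in E$ we have $\re\omega=df$, since the residues are real.
The trajectories through the zeros of $\omega$ cut off $2q$ half-planes, one for each side of the annulus.
Truncate each half-plane to a strip of width $1$. Then glue the free borders of the two strips belonging to each edge of the graph, matching the values of $f$.
Around every vertex of the graph this creates a half-infinite cylinder of closed level lines, that is, a simple pole with real residue of the required sign.
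We obtain a continuous $\Lambda$-equivariant map $E\to\TT_C$, and Lemma~\ref{lm:spheres} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Number the roots and the critical points. This gives a finite covering, which changes neither the kernel of the monodromy nor the universal covering.
The correspondence $P\mapsto dP/P$ identifies this covering with $\mathrm{Aff}(\CCC)\times X$.
Here $X\subset\mathcal M_{0,d+1+\ell}$ is the space of differentials with zeros of orders $\kappa$ and with simple poles of residues $a=(1,\dots,1,-d)$.
The ordered configuration space of $d+\ell$ points in $\CCC$ is $\mathrm{Aff}(\CCC)\times\mathcal M_{0,d+1+\ell}$, and the monodromy is induced by the inclusion.

The preimage of $X$ in the Teichm\"uller space is $\TT_{\{a\}}$. So the kernel of the monodromy is the fundamental group of a component of $\TT_{\{a\}}$.
The vector $a$ has rank $0$. By Corollary~\ref{cor:wedge}, such a component is homotopy equivalent to $\bigvee^\infty S^{\ell-1}$.
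For $\ell\geq3$ it is simply connected, and both statements follow.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. \textbf{6} (2019), 196--233.

\bibitem{Bjorner} A.~Bj\"orner, \emph{Nerves, fibers and homotopy groups}, J. Combin. Theory Ser. A \textbf{102} (2003), 88--93.

\bibitem{CGPT} D.~Chen, Q.~Gendron, M.~Prado, G.~Tahar, \emph{Isoresidual curves}, arXiv:2412.16810.

\bibitem{CHQY} D.~Chen, J.~Huang, Y.~Qiu, F.~Yu, \emph{Non-asphericity of strata of Abelian differentials: fundamental groups and Smith theory}, arXiv:2612.02401.

\bibitem{CMST} D.~Chen, S.~Mullane, N.~Salter, G.~Tahar, \emph{The residual map as a stratified fibration over the resonance arrangement}, arXiv:2611.07499.

\bibitem{GT} Q.~Gendron, G.~Tahar, \emph{Isoresidual fibration and resonance arrangements}, arXiv:2007.14872.

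\bibitem{HKK} F.~Haiden, L.~Katzarkov, M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES \textbf{126} (2017), 247--318.

\bibitem{HW} A.~Hatcher, N.~Wahl, \emph{Stabilization for mapping class groups of $3$-manifolds}, Duke Math. J. \textbf{155} (2010), 205--269.

\bibitem{Hattori} A.~Hattori, \emph{Topology of $\CCC^n$ minus a finite number of affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 205--219.

\bibitem{HS} P.~Huxford, N.~Salter, \emph{Noninjectivity of the monodromy of certain equicritical strata}, arXiv:2411.02222.

\bibitem{Kud99} E.~A.~Kudryavtseva, \emph{Realization of smooth functions on surfaces as height functions}, Sb. Math. \textbf{190} (1999), 349--405.

\bibitem{Kud10} E.~A.~Kudryavtseva, \emph{Connected components of spaces of Morse functions with fixed critical points}, arXiv:1007.4398.

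\bibitem{Kud12} E.~A.~Kudryavtseva, \emph{The topology of spaces of Morse functions on surfaces}, Math. Notes \textbf{92} (2012), 219--236; numbering as in arXiv:1104.4792.

\bibitem{Maks05} S.~Maksymenko, \emph{Path-components of Morse mappings spaces of surfaces}, Comment. Math. Helv. \textbf{80} (2005), 655--690.

\bibitem{Maks} S.~Maksymenko, \emph{Homotopy types of stabilizers and orbits of Morse functions on surfaces}, Ann. Global Anal. Geom. \textbf{29} (2006), 241--285; arXiv:math/0310067.

\bibitem{Sal24} N.~Salter, \emph{Monodromy of stratified braid groups, II}, arXiv:2403.04496.

\bibitem{Sal25} N.~Salter, \emph{Fundamental groups of strata of abelian differentials of low codimension}, arXiv:2509.25357.

\bibitem{Verdier} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\end{thebibliography}

\end{document}
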